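\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The pluricanonical Cheng--Yau problem]{Rigidity of Pluricanonical Bergman--Einstein Metrics on Pseudoconvex Domains}
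\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain, and let $m\ge2$. The Cheng--Yau metric of $\Omega$ determines a Bergman metric through the space of square-integrable $m$-canonical forms. We prove that if $\partial\Omega$ has one smooth strongly pseudoconvex point, then this Bergman metric is a complete K\"ahler--Einstein metric only when $\Omega$ is biholomorphic to the ball. This solves the pluricanonical form of the Cheng--Yau problem, with no assumption on the rest of the boundary. More generally, for every real weight $\alpha\ge n+1$, the Cheng--Yau metric of such a domain is balanced only on the ball. The proof shows that unless the metric is complex hyperbolic, its Bergman density exceeds that of the ball at points arbitrarily close to the given boundary point.
\end{abstract}

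\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain; domains are connected, and $n\ge2$ throughout. By Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}, there is a unique positive function $v$ on $\Omega$ such that
\[
 g=\partial\bar\partial(-\log v)\ \text{ is a complete K\"ahler metric},\qquad \det g=v^{-(n+1)}.
\]
This is the Cheng--Yau metric. For $\alpha\ge0$, let $K_\alpha$ be the reproducing kernel of the holomorphic functions in $L^2(\Omega,v^\alpha dV)$. For $\alpha=0$ it is the Bergman kernel. For $\alpha=(m-1)(n+1)$ it is the Bergman kernel of the $m$-canonical forms that are square integrable with respect to $g$, and we call $\partial\bar\partial\log K_\alpha$ the \emph{$m$-canonical Bergman metric}. The \emph{Bergman density}
\[
 \eps_\alpha(z)=c_\alpha^{-1}K_\alpha(z,z)\,v(z)^{\alpha+n+1},
 \qquad c_\alpha=\frac{\Gamma(\alpha+n+1)}{\pi^n\Gamma(\alpha+1)},
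\]
is a biholomorphic invariant, and it equals $1$ on the ball. When it is constant, the metric $(\alpha+n+1)g$ is \emph{balanced} in the sense of Donaldson \cite{Do}; see \cite{AL,En} for the noncompact setting.

The question of when the Bergman metric is the complete K\"ahler--Einstein metric goes back to Cheng and Yau \cite{Y82}. Among smoothly bounded strongly pseudoconvex domains this happens only for the ball, by Fu--Wong \cite{FW}, Nemirovski--Shafikov \cite{NS} and Huang--Xiao \cite{HX}. The same conclusion was recently reached for real-analytic pseudoconvex domains by Hsiao--Huang--Li \cite{HHL}, and for smooth ones by Hsiao--Huang--Li--Shao \cite{HHLS}. These theorems concern $m=1$ and use regularity of the whole boundary. For $m\ge2$, the answers we know of concern explicit families. Homogeneous domains are balanced \cite{LoMo}, while Loi and Zedda \cite{LZ} showed that the ball is the only balanced Cartan--Hartogs domain. Our main result answers the question for every $m\ge2$, using only one boundary point.

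\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain whose boundary is $C^\infty$ and strongly pseudoconvex near some point. Let $\alpha\ge n+1$ be real. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial\bar\partial\log K_\alpha$ is a complete K\"ahler--Einstein metric;
\item $\eps_\alpha$ is constant;
\item $\Omega$ is biholomorphic to the unit ball.
\end{enumerate}
\end{theorem}

The boundary hypothesis cannot be dropped, as the polydisc shows. It holds automatically on a smoothly bounded domain, at a boundary point farthest from the origin. Hence we obtain:

\begin{corollary}
Let $m\ge2$. The $m$-canonical Bergman metric of a smoothly bounded pseudoconvex domain in $\C^n$, $n\geq2$, is a complete K\"ahler--Einstein metric if and only if the domain is biholomorphic to the ball.
\end{corollary}

The substance of Theorem~\ref{thm:main} is the implication (ii)$\implies$(iii). We deduce it from a statement that needs only an inequality, and only near the given point.

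\begin{theorem}\label{thm:ineq}
Let $\Omega$ and $\alpha$ be as in Theorem~\ref{thm:main}, and let $M\subset\partial\Omega$ be a nonempty smooth strongly pseudoconvex open set. Suppose that
\begin{equation}\label{eq:hyp}
 \eps_\alpha(z)\le 1+o\bigl(\dist(z,\partial\Omega)^{2n+2}\bigr)
\end{equation}
as $z$ tends to any point of $M$. Then $g$ has constant holomorphic sectional curvature. In particular, $\Omega$ is covered by the ball.
\end{theorem}

\begin{remark}
We do not treat $0\le\alpha<n+1$. In particular, we do not decide whether one strongly pseudoconvex point suffices in the classical case $m=1$. The obstacle is that the rest of the domain contributes to $\eps_\alpha$ at order $\dist^{\alpha+n+1}$, while the last local term we use has order $\dist^{2n+2}$. At $\alpha=n+1$, which is the case $m=2$, the local term still dominates, by a logarithm.
\end{remark}

We outline the proof of Theorem~\ref{thm:ineq}. After rescaling at a point of $M$, the function $v$ is a small perturbation of the solution on the Siegel domain. We bound $K_\alpha$ from below by an explicit peak function, in the spirit of Tian \cite{Ti}. The terms linear in the perturbation cancel, because the linearized Monge--Amp\`ere equation has a mean value property. The quadratic term is therefore decisive, and we show that it is positive in three cases. The first two are the Chern--Moser curvature for $n\ge3$ and the Cartan curvature for $n=2$, so \eqref{eq:hyp} forces $M$ to be spherical. These two computations have counterparts in the invariant theory of the Bergman kernel \cite{Gr,HK}, which we do not use.

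Sphericity does not determine $v$ near $M$. One coefficient in its expansion remains free and depends on all of $\Omega$. The third case shows that the \emph{square} of this coefficient appears in the lower bound for $\eps_\alpha$ with a positive sign. The coefficient must then vanish, and $v$ agrees with the model to infinite order. Unique continuation from the boundary patch finishes the proof. For this step we use the tangentially localized Carleman weight of Ebenfelt--Ganguly \cite[Section~6]{EG}, which relies on the convexity argument of Vasy--Wunsch \cite{VW}. Related continuation results are due to Biquard--Herzlich \cite{BH}; see also Li--Liu \cite{LL}.

Section~\ref{sec:prelim} collects facts about the Siegel domain and gives the boundary expansion of $v$. Section~\ref{sec:lower} proves the lower bound for $\eps_\alpha$, and Section~\ref{sec:positive} evaluates its quadratic term. Section~\ref{sec:flat} derives sphericity and infinite-order vanishing. Section~\ref{sec:uc} contains the unique continuation argument and the proofs of the theorems.

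\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Conventions}
Put
\[
 \nu=n+1\ge3,\qquad N=\alpha+\nu\ge2\nu,\qquad (a)_j=\Gamma(a+j)/\Gamma(a).
\]
Fefferman's operator is $J(f)=f^\nu\det\bigl((-\log f)_{i\bar j}\bigr)$, so that $J(v)=1$. It is a polynomial in the two-jet of $f$. We use the following facts from \cite{CY,MY}. The function $v=v_\Omega$ is real analytic. It increases with $\Omega$, and hence is bounded. It is the limit of $v_{\Omega_j}$ for an exhaustion of $\Omega$ by smooth strongly pseudoconvex domains $\Omega_j$. Under a holomorphic change of coordinates $\Phi$, we multiply $v$ and defining functions by $|\det\Phi'|^{2/\nu}$, and elements of $L^2(v^\alpha dV)$ by $(\det\Phi')^{-N/\nu}$. This preserves $J$, norms, and $\eps_\alpha$.

From now on $M$ is a smooth strongly pseudoconvex open subset of $\partial\Omega$. Near each point of $M$ there is a smooth defining function $r$, positive in $\Omega$, with $J(r)=1+O(r^\nu)$ \cite{Fe}. We call it a Fefferman function. Set
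\[
 g_r=\partial\bar\partial(-\log r),\qquad H_r(w)=g_r^{-1}\partial\bar\partial w .
\]
For $w=\log(v/r)$, the equation $J(v)=1$ reads
\begin{equation}\label{eq:MA}
 \log\det\bigl(I-H_r(w)\bigr)+\nu w=-\log J(r).
\end{equation}

\subsection{The Siegel domain}
Write $z=(z',z_n)$ and
\[
 s=|z'|^2,\qquad \rho=2\re z_n-s,\qquad \cS=\{\rho>0\},\qquad e=(0,\tfrac12),\qquad \ell=z_n+\tfrac12 .
\]
Then $J(\rho)=1$ and $\rho(e)=\ell(e)=1$. We give $z'$ weight $\frac12$ and $z_n$ weight $1$, and put
\[
 T_xz=(\sqrt x\,z',xz_n),\qquad [z]=s+|z_n|,\qquad \jz=1+[z].
\]
Let $H=H_\rho$ and $\Delta=\tr H$. For a real function $u$ of $(z',\rho)$, in a unitary frame,
\begin{equation}\label{eq:H}
 H(u)=\begin{pmatrix}\rho(u_{i\bar j}-u_\rho\delta_{ij})&\rho^{3/2}u_{i\rho}\\ \rho^{3/2}u_{\bar j\rho}&\rho^2u_{\rho\rho}\end{pmatrix},
 \qquad
 \Delta-\nu=(\rho\partial_\rho+1)(\rho\partial_\rho-\nu)+\rho\Delta',
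\end{equation}
where $\Delta'=\sum_{i<n}\partial_i\partial_{\bar i}$ and $\rho$ is held fixed in the $z'$-derivatives. Let $\E$ denote integration over $\cS$ against
\[
 d\mu=c_\alpha|\ell|^{-2N}\rho^\alpha\,dV,
\]
and let $\G[F]=\pi^{1-n}\int_{\C^{n-1}}Fe^{-s}$.

\begin{lemma}\label{lem:moments}
Let $F(z')$ be a homogeneous polynomial of degree $2b$, and let $i,j\ge0$ be integers. If $a>-\alpha-1$ and $i+j+a+b<N$, then
\begin{equation}\label{eq:moments}
 \E\bigl[\ell^i\bar\ell^j\rho^aF\bigr]
 =\frac{\Gamma(N)\,\Gamma(N-i-j-a-b)}{\Gamma(N-i)\,\Gamma(N-j)}\,(\alpha+1)_a\,\G[F].
\end{equation}
In particular, $\mu$ is a probability measure. If $h\in L^1(\mu)$ is holomorphic, then $\E[h]=h(e)$. If $h\in L^1(\mu)$ satisfies $\Delta h=\nu h$, then
\begin{equation}\label{eq:mean}
 \alpha\,\E[h]=Nh(e).
\end{equation}
\end{lemma}

\begin{proof}
Since $2\re\ell=1+\rho+s$, Cauchy's beta integral gives
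\[
 \int_{\mathbb R}\ell^{-A}\bar\ell^{-B}\,d(\im z_n)=2\pi\frac{\Gamma(A+B-1)}{\Gamma(A)\Gamma(B)}(1+\rho+s)^{1-A-B}.
\]
The remaining integral in $(\rho,z')$ is a Dirichlet integral, and \eqref{eq:moments} follows.

The level sets of $\rho/|\ell|^2$ are the geodesic spheres about $e$. Thus $\mu$ is invariant under the isotropy group of $e$, which gives the claim for holomorphic $h$. If $\Delta h=\nu h$, the mean of $h$ over such a sphere is $h(e)$ times a function of the radius alone. This function is the mean of the particular solution $1/\rho$, and $\E[1/\rho]=N/\alpha$ by \eqref{eq:moments}.
\end{proof}

\subsection{Boundary asymptotics of the Cheng--Yau solution}
We need a local form of the Lee--Melrose expansion \cite{LM}. Related local results appear in \cite{BH,Go}. We include a proof, since we assume nothing about $\partial\Omega\setminus M$.

Fix $p\in M$. Darboux coordinates $y$ identify a neighborhood of $p$ in $M$ with a neighborhood of $0$ in the Heisenberg group. Extend them to coordinates $(r,y)$ on a collar. Let $Y_1,\dots,Y_{2n-2}$ be left-invariant fields spanning the contact distribution, and let $Z$ be the central field. The right-invariant fields $X_1,\dots,X_{2n-1}$ commute with
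\[
 \cV=\{r\partial_r,\ \sqrt r\,Y_j,\ rZ\}.
\]
In the frame $\cV$, the metric $g_r$ is uniformly positive definite. The entries of $H_r$ are second-order polynomials in $\cV$, with coefficients smooth in $(\sqrt r,y)$. Moreover,
\begin{equation}\label{eq:indicial}
 \tr H_r-\nu=(r\partial_r+1)(r\partial_r-\nu)+rQ,
\end{equation}
where $Q$ is a second-order polynomial in $r\partial_r$ and $\partial_y$ with smooth coefficients \cite{LM}. Let $\cA^\lambda$ be the class of $h$ such that $(r\partial_r)^j\partial_y^\beta h=O(r^\lambda)$ for all $j,\beta$, locally uniformly along $M$.

For small $\delta_0,\sigma_0\in(0,1)$, set
\begin{equation}\label{eq:region}
 \delta=\delta_0^2-|y|^2,\qquad \sigma=r/\delta^2,\qquad W=\{\delta>0,\ 0<\sigma<\sigma_0\}.
\end{equation}
On $W$ we have $r\le\sigma$, and each $\cV$-derivative of $\log\delta$ of positive order is $O(\sqrt\sigma)$.

\begin{proposition}\label{prop:exp}
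Let $r$ be a Fefferman function near $p$, and let $w=\log(v/r)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are functions $a,b$, smooth up to $M$, with $w-r^\nu(a+b\log r)\in\cA^{2\nu-1}$.
\item If $J(r)=1$, then $w=\eta r^\nu$ with $\eta$ smooth up to $M$. If also $\eta|_M=0$, then $w$ vanishes to infinite order on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $w=O(r)$.} Work in coordinates in which $M$ is strongly convex near $p$, and let $U$ be a small ball about $p$. Choose smooth strongly convex domains $D\subset\Omega\cap U\subset D'$ that coincide with $\Omega$ near $p$, with $\overline\Omega\cap\partial U\subset D'$. By \cite{LM}, $\log(v_D/r)$ and $\log(v_{D'}/r)$ are $O(r)$ near $p$, together with their $\cV$-derivatives. We have $v\ge v_D$.

For $q\in M$ near $p$, let $L_q\ge0$ be the distance to the real tangent plane at $q$. This is an affine function on $D'$, and it is bounded below on $\overline\Omega\cap\partial U$, uniformly in $q$. For large $C$, the function
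\[
 \log(v_{\Omega_j}/v_{D'})-CL_q
\]
is therefore nonpositive on $\Omega_j\cap\partial U$, and it tends to $-\infty$ at $\partial\Omega_j$. At an interior maximum, $\partial\bar\partial(-\log v_{\Omega_j})\ge\partial\bar\partial(-\log v_{D'})$. Taking determinants gives $v_{\Omega_j}\le v_{D'}$ there. Hence $v\le v_{D'}e^{CL_q}$. Choosing $q$ to be the nearest boundary point yields $w=O(r)$.

\emph{Step 2: derivatives.} The Cheng--Yau metric $g_D$ has bounded geometry \cite{CY}. In charts of unit size, $h=\log(v/v_D)$ solves
\[
 \det(g_D-\partial\bar\partial h)=e^{-\nu h}\det g_D .
\]
This equation is smooth and uniformly elliptic near its solution $0$, and $h=O(r)$. Savin's theorem \cite[Theorem~1.1]{Sa} states that a solution of such an equation with small supremum norm has small interior $C^{2,1/2}$ norm. Schauder estimates then show that every $\cV$-derivative of $h$, and hence of $w$, is $O(r)$.

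\emph{Step 3: $w\in\cA^\lambda$ for $\lambda=\nu-\frac12$.} For a matrix $A=I+O(r)$, put $\cL_Ah=\tr(AH_r(h))-\nu h$. By \eqref{eq:indicial},
\[
 \cL_A\sigma^\lambda=\bigl((\lambda+1)(\lambda-\nu)+O(\sqrt\sigma)\bigr)\sigma^\lambda\le-\sigma^\lambda
 \quad\text{on }W
\]
if $\sigma_0$ is small. Suppose that $h\to0$ as $r\to0$ and that $\cL_Ah=O(r^\lambda)$. The maximum principle on $W$ gives $|h|\le C\sigma^\lambda$, so $h=O(r^\lambda)$ near $p$.

By \eqref{eq:MA}, $\cL_Aw=\log J(r)$ with $A=\int_0^1(I-tH_r(w))^{-1}dt$. Thus $w=O(r^\lambda)$, and Schauder estimates give the same bound for its $\cV$-derivatives. Assume this is known for all $X^\beta w$ with $|\beta|<k$, and let $|\beta|=k$. Each $rX_i$ is a combination of the fields $\cV$, so $X^\beta w=O(r^{\lambda-1})$ tends to zero. Differentiating \eqref{eq:MA} gives $\cL_AX^\beta w=O(r^\lambda)$ with $A=(I-H_r(w))^{-1}$. Hence $X^\beta w$ and its $\cV$-derivatives are $O(r^\lambda)$. The argument applies at every point of the patch, so $w\in\cA^\lambda$.

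\emph{Step 4: integration.} Rewrite \eqref{eq:MA} as
\[
 (r\partial_r+1)(r\partial_r-\nu)w=\log J(r)-rQw+\mathcal N(w),
\]
where $\mathcal N(w)=\log\det(I-H_r(w))+\tr H_r(w)\in\cA^{2\nu-1}$. Integration in $r$ gives
\[
 w-r^\nu\bigl(a_0(y)+b_0(y)\log r\bigr)\in\cA^{\lambda+1},
\]
where $b_0$ is a constant multiple of $r^{-\nu}\log J(r)|_M$. There is no indicial root above $\nu$. Each further integration therefore gains one power of $r$ without raising the power of the logarithm, until the order $2\nu-1$ is reached. This proves (a).

If $J(r)=1$, then $b_0=0$. Since $\mathcal N$ maps $r^\nu C^\infty$ into $r^{2\nu}C^\infty$, the iteration continues to all orders with smooth terms. If $a_0=0$, all these terms vanish. This proves (b).
\end{proof}

\section{A lower bound for the Bergman density}\label{sec:lower}

\subsection{Peak functions}
An \emph{adapted chart} at $q\in M$ is a holomorphic chart on a one-sided neighborhood of $q$ that extends to a smooth diffeomorphism up to $M$, sends $q$ to $0$, and satisfies $r=\rho+O([z]^{3/2})$. In such a chart, extend $v$ by zero outside $\Omega$ and put $v_x=x^{-1}v\circ T_x$. Near $0$, the domain lies in the dilation-invariant set
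\[
 \Sigma=\{4\re z_n\ge s-|z_n|\}.
\]
On $\Sigma$, the function $\ell^{-N}$ is single valued and $|\ell|\asymp\jz$. Fix a small $c>0$, and let $\Sigma_x=\Sigma\cap\{[z]<c/x\}$.

\begin{lemma}\label{lem:peak}
Let $P$ be a holomorphic polynomial of weight at most $k$ with $P(e)=0$. As $x\to0$,
\begin{equation}\label{eq:peak}
 \frac1{\eps_\alpha(T_xe)}\le v_x(e)^{-N}\,c_\alpha\int_{\Sigma_x}|1+x^kP|^2\,|\ell|^{-2N}v_x^\alpha\,dV+O(x^N).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=(1+x^kP\circ T_x^{-1})(z_n+x/2)^{-N}$. Then $f(T_xe)=x^{-N}$, and $|f|\le C(x+[z])^{-N}$ on $\Omega\cap\{[z]<c\}$. Take a cutoff $0\le\chi\le1$ supported in $\{[z]<c\}$ and equal to $1$ near $0$. The form $\bar\partial(\chi f)$ is bounded uniformly in $x$ and is supported away from $q$.

Return to the coordinates of $\C^n$, and let $\zeta\in\Omega$ correspond to $T_xe$. The weight $-\alpha\log v+4N\log|\cdot-\zeta|$ is plurisubharmonic. H\"ormander's theorem \cite{Ho} gives a solution of $\bar\partial h=\bar\partial(\chi f)$ on $\Omega$ with
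\[
 \int_\Omega|h|^2\,|\cdot-\zeta|^{-4N}v^\alpha\,dV\le C .
\]
Thus $h(\zeta)=0$ and $\|h\|=O(1)$ in $L^2(v^\alpha dV)$. The function $|\cdot-\zeta|^{2N}\chi f$ is uniformly bounded, so also $\langle h,\chi f\rangle=O(1)$. The holomorphic function $\chi f-h$ therefore has the same value at $\zeta$ as $f$, and its squared norm is at most $\|\chi f\|^2+O(1)$. The extremal property of $K_\alpha$ and the substitution $z\mapsto T_xz$ give \eqref{eq:peak}.
\end{proof}

\begin{corollary}\label{cor:limit}
$\eps_\alpha(z)\to1$ as $z$ tends to a point of $M$.
\end{corollary}

\begin{proof}
Take adapted charts at the nearest boundary points, with locally uniform bounds and with $z=T_xe$. By Proposition~\ref{prop:exp}, $v_x\to\rho_+$ locally uniformly, and $v_x\le C\jz$ on $\Sigma_x$. Lemma~\ref{lem:peak} with $P=0$ gives $\liminf\eps_\alpha\ge1$. If $B\Subset\cS$ is a geodesic ball about $e$ and $f$ is holomorphic near $\overline B$, then
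\[
 c_\alpha\int_B|f|^2\rho^\alpha dV\ge\mu(B)|f(e)|^2
\]
by the submean inequality for $f\ell^N$. Hence $\limsup\eps_\alpha\le1/\mu(B)$. Now let $B$ exhaust $\cS$.
\end{proof}

\subsection{The second variation}
We consider adapted charts of three types. In each, $\rho u$ is a real homogeneous polynomial of weight $k+1$, and the dots denote Taylor terms of higher weight.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $n\ge3$, $k=1$, and $r=\rho+\rho u+\cdots$.
\item $n=2$, $k=2$, and $r=\rho+\rho u+\cdots$.
\item $k=\nu$, $r=\rho$, and $v=\rho+\rho u+\cdots$ with $u=\eta(0)\rho^\nu$.
\end{enumerate}
We have $2k<N$, except in case (C) with $\alpha=\nu$. A bar over a real function denotes its average under the rotations $z'\mapsto e^{i\theta}z'$. Let $P$ be as in Lemma~\ref{lem:peak}. Let $\psi$ be a solution of
\begin{equation}\label{eq:psi}
 (\Delta-\nu)\psi=\tfrac12\,\overline{|H(u)|^2}
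\end{equation}
such that $\rho^2\psi$ is a homogeneous polynomial of weight $2k+2$. In case (C), we take $\psi$ to be a multiple of $\rho^{2\nu}$. For $2k<N$, define
\begin{equation}\label{eq:Q}
 \cQ_\alpha=\E\Bigl[\alpha\psi-\frac{\alpha^2}2u^2-2\alpha u\re P-|P|^2\Bigr]-N\psi(e)+\frac{N^2}2u(e)^2 .
\end{equation}

\begin{proposition}\label{prop:second}
If $2k<N$, then
\[
 \log\eps_\alpha(T_xe)\ge\cQ_\alpha x^{2k}+o(x^{2k}).
\]
In case \textup{(C)} with $\alpha=\nu$, take $P=-N\eta(0)(\ell^\nu-1)$. Then
\[
 \log\eps_\nu(T_xe)\ge\cQ^*x^{2\nu}\log(1/x)+O(x^{2\nu}),\qquad
 \cQ^*=\lim_{\alpha\downarrow\nu}(\alpha-\nu)\cQ_\alpha .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exp}, on a full neighborhood of $0$ we have
\[
 v=V_++O([z]^{2k+5/4}),
\]
with $V$ as follows.
\begin{itemize}
\item In case (A), $V$ is the Taylor polynomial of $r$ through weight $3$.
\item In case (B), $V$ is the Taylor polynomial of $r+ar^4$ through weight $5$, plus $b_1\rho_+^4\log|\rho|$. Here $b_1$ is the Taylor polynomial of $b$ through weight $1$, and we have used $r-\rho=O([z]^3)$.
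\item In case (C), $V$ is $\rho$ times the Taylor polynomial of $e^w$ through weight $2\nu$.
\end{itemize}
Thus, with $j$ running over $\frac12\mathbb Z$,
\[
 x^{-1}V\circ T_x=\rho+x^k\rho u+\sum_{k<j\le2k}x^j(R_j+R_j'\log x).
\]
In cases (A) and (C), $R_j'=0$ and $R_j=O(\jz^{j+1})$. In case (B), both are $O(\jz^{j+1}\log2\jz)$.

On compact subsets of $\cS$, with two derivatives, it follows that
\begin{equation}\label{eq:logv}
 \log\frac{v_x}\rho=x^ku+\sum_{k<j\le2k}x^j(u_j+u_j'\log x)+o(x^{2k}).
\end{equation}
Here $u_j'=R_j'/\rho$, $u_j=R_j/\rho$ for $j<2k$, and $u_{2k}=R_{2k}/\rho-u^2/2$. Insert \eqref{eq:logv} into \eqref{eq:MA} with $r=\rho$. We find that $\Delta-\nu$ annihilates $u$, all $u_j'$, and all $u_j$ with $j<2k$, and that
\[
 (\Delta-\nu)u_{2k}=-\tfrac12|H(u)|^2.
\]
Hence $\Delta-\nu$ also annihilates $\overline{u_{2k}}+\psi$.

Since $\alpha\ge3$, the function $t\mapsto t_+^\alpha$ has a locally Lipschitz second derivative. Taylor's formula gives, on $\Sigma_x$,
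\begin{align*}
 |1+x^kP|^2v_x^\alpha
 =\rho_+^\alpha\Bigl[1&+x^k(\alpha u+2\re P)+\alpha\sum_jx^j(u_j+u_j'\log x)\\
 &+x^{2k}\Bigl(\frac{\alpha^2}2u^2+2\alpha u\re P+|P|^2\Bigr)\Bigr]
 +O\bigl(\jz^\alpha(x\jz)^{2k+1/4}\bigr).
\end{align*}
The set $\{[z]<t\}$ has volume proportional to $t^\nu$. So the remainder contributes $O(x^{2k+1/4}|\log x|+x^N)$ to \eqref{eq:peak}.

Suppose that $2k<N$. Extending the integrals of the other terms to all of $\cS$ costs $O(x^N\log^2x)$. We have $\E[P]=0$, and we apply \eqref{eq:mean} to $u$, to the $u_j'$, to the $u_j$ with $j<2k$, and to $\overline{u_{2k}}+\psi$. Now take logarithms in \eqref{eq:peak}, using \eqref{eq:logv} at $e$. Every term of order lower than $x^{2k}$ cancels, as does the term $x^{2k}\log x$. The coefficient of $x^{2k}$ is $-\cQ_\alpha$.

It remains to treat case (C) with $\alpha=\nu$, where $2k=N$. There are no logarithms in \eqref{eq:logv}. The terms of order $j<N$ cancel as before, up to $O(x^N)$. The function $h=\overline{u_N}+\psi$ is a homogeneous polynomial of weight $N$ with $\Delta h=\nu h$. We claim that
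\[
 \int_{\Sigma_x\cap\cS}h\,d\mu=O(1).
\]
For small $c'>0$, the geodesic ball $B=\{x|\ell|^2<c'\rho\}$ lies in $\Sigma_x$. By the proof of \eqref{eq:mean},
\[
 \int_Bh\,d\mu=h(e)\int_B\rho^{-1}d\mu=O(1).
\]
Outside $B$ we have $\rho\le Cx\jz^2$. So the part of $(\Sigma_x\cap\cS)\setminus B$ on which $\jz\asymp t$ contributes $O((xt)^{\alpha+1})$. Summing over dyadic $t\le C/x$ proves the claim.

Consequently,
\[
 \log\eps_\nu(T_xe)\ge x^N\int_{\Sigma_x\cap\cS}\Psi_\nu\,d\mu+O(x^N),
\]
where $\Psi_\alpha$ is the polynomial of weight $2\nu$ inside the brackets in \eqref{eq:Q}. Use polar coordinates for the dilations, with radial variable $t=[z]$. For $t\ge1$ and $\alpha$ near $\nu$, the angular integral of $\Psi_\alpha\,d\mu$ has the form
\[
 \bigl(q(\alpha)+O(t^{-1/2})\bigr)t^{\nu-\alpha-1}dt,
\]
with $q$ continuous. Thus $\cQ^*=q(\nu)$, and the truncated integral equals $q(\nu)\log(1/x)+O(1)$.
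\end{proof}

\section{Positivity of the second variation}\label{sec:positive}

In this section $\gamma=\Gamma(N-2k)/\Gamma(N)$. All expectations are computed from \eqref{eq:moments}.

\subsection{The Chern--Moser curvature}

\begin{lemma}\label{lem:A}
Let $n\ge3$, and let $F(z')\neq0$ be a real harmonic polynomial of bidegree $(2,2)$. Put $u=-F/\rho$ and $P=0$. Then $\Delta u=\nu u$, and $\cQ_\alpha=\frac16\gamma\,\G[F^2]>0$.
\end{lemma}

\begin{proof}
Choose a real polynomial $F_2$ of bidegree $(3,3)$ with $\Delta'F_2=\frac12\sum|F_{i\bar j}|^2$. Since $J(2\re z_n-\varphi(z'))=\det(\varphi_{i\bar j})$, we have
\[
 J(\rho-tF-t^2F_2)=1+O(t^3).
\]
Expanding in $t$ shows that $\Delta u=\nu u$ and that $\psi=F_2/\rho+F^2/(2\rho^2)$ solves \eqref{eq:psi}. Both functions vanish at $e$. Hence
\[
 \cQ_\alpha=\alpha\,\E[F_2/\rho]-\tfrac12\alpha(\alpha-1)\E[F^2/\rho^2]
 =\gamma\bigl(\G[F_2]-\tfrac12\G[F^2]\bigr).
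\]
Gaussian integration by parts gives $\G[\Delta'F_2]=3\G[F_2]$ and $\sum\G[|F_{i\bar j}|^2]=4\G[F^2]$. So $\G[F_2]=\frac23\G[F^2]$.
\end{proof}

\subsection{The Cartan curvature}

\begin{lemma}\label{lem:B}
Let $n=2$, and put
\[
 u=2\re(z_1^2)\,\bigl(3s^2/\rho+8s+6\rho\bigr),\qquad P=-6Nz_1^2\ell .
\]
Then $\Delta u=3u$, and $\cQ_\alpha=\frac{48}5\gamma\,(5\alpha^2+15\alpha+9)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, the diagonal entries of $H(u)$ are
\[
 2\re(z_1^2)\,(3s^2/\rho+24s+18\rho)\qquad\text{and}\qquad 2\re(z_1^2)\,6s^2/\rho .
\]
Their sum is $3u$. The off-diagonal entry is
\[
 \rho^{3/2}\bigl(12z_1(1-s^2/\rho^2)-6\bar z_1^3s/\rho^2\bigr).
\]
Write $M_j=s^{4-j}\rho^j$. Then
\begin{align*}
 \tfrac12\overline{|H(u)|^2}&=45M_{-2}+324M_{-1}+684M_0+576M_1+324M_2+144M_3,\\
 \tfrac12\overline{u^2}&=9M_{-2}+48M_{-1}+100M_0+96M_1+36M_2 .
\end{align*}
Since $(\Delta-3)M_j=(j+1)(j-3)M_j+(4-j)^2M_{j+1}$, a solution of \eqref{eq:psi} is
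\[
 \psi=9M_{-2}+\tfrac{828}{25}M_{-1}+48M_0+48M_1+36M_2 .
\]
We have $u(e)=\psi(e)=0$ and $\E[M_j]=\gamma\,(\alpha+1)_j\,(4-j)!$. Therefore
\begin{align*}
 \gamma^{-1}\alpha\,\E[\psi]&=\frac{6480}{\alpha-1}+\frac{19872}5+1152\alpha+288\alpha(\alpha+1)+72\alpha(\alpha+1)(\alpha+2),\\
 \gamma^{-1}\frac{\alpha^2}2\E[u^2]&=\frac{6480\alpha}{\alpha-1}+5760\alpha+2400\alpha^2+576\alpha^2(\alpha+1)+72\alpha^2(\alpha+1)(\alpha+2).
\end{align*}
Next, since $N=\alpha+3$,
\[
 \E\bigl[|z_1^2\ell|^2\bigr]=2(N-1)^2\gamma,\qquad
 \E[z_1^2\ell\,u]=(N-1)\gamma\Bigl(\frac{72}\alpha+48+12(\alpha+1)\Bigr)=\frac{12N(N-1)^2}\alpha\gamma .
\]
It follows that
\[
 \E\bigl[-2\alpha u\re P-|P|^2\bigr]=72\gamma\,(\alpha+2)^2(\alpha+3)^2.
\]
Adding the three contributions gives $\cQ_\alpha/\gamma=48\alpha^2+144\alpha+432/5$.
\end{proof}

\subsection{The undetermined coefficient}

\begin{lemma}\label{lem:C}
Let $u=\eta_0\rho^\nu$ with $\eta_0\ne0$, and put $P=-N\eta_0(\ell^\nu-1)$. Then $\cQ_\alpha>0$ for $\alpha>\nu$, and $\cQ^*>0$.
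\end{lemma}

\begin{proof}
Both quantities are proportional to $\eta_0^2$, so let $\eta_0=1$. The matrix $H(u)$ has the eigenvalue $\nu(\nu-1)u$ once and the eigenvalue $-\nu u$ with multiplicity $\nu-2$. Also $(\Delta-\nu)\rho^{2\nu}=\nu(2\nu+1)\rho^{2\nu}$. Hence
\[
 \psi=\kappa\rho^{2\nu},\qquad \kappa=\frac{\nu(\nu^2-\nu-1)}{2(2\nu+1)} .
\]
Let $A=(\alpha)_{\nu+1}$. Then
\[
 \alpha\,\E[\rho^{2\nu}]=A\gamma\,(N+1)_\nu,\qquad
 \E\bigl[-2\alpha u\re P-|P|^2\bigr]=A^2\gamma-N^2,\qquad
 N=A\gamma\,(\alpha-\nu)_\nu .
\]
Substitution in \eqref{eq:Q} gives $\cQ_\alpha=A\gamma\,\beta$, where
\[
 \beta=A-\Bigl(\frac\alpha2-\kappa\Bigr)(N+1)_\nu-\Bigl(\frac N2+\kappa\Bigr)(\alpha-\nu)_\nu .
\]
Put $t=\alpha-\nu$ and $\theta=\kappa+\nu/2=\nu^2(\nu+1)/(4\nu+2)$. Then
\[
 \beta=(t+\nu)_{\nu+1}-\tfrac12(t+2\nu)_{\nu+1}-\tfrac12(t)_{\nu+1}
 +\theta\bigl((t+2\nu+1)_\nu-(t)_\nu\bigr).
\]
Expand by Vandermonde's identity $(t+c)_l=\sum_i\binom li(c)_{l-i}(t)_i$. The coefficients of $(t)_{\nu+1}$ and $(t)_\nu$ vanish, and we obtain
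\[
 \beta=\nu\sum_{j=1}^\nu\binom{\nu+1}{j+1}B_j\,(t)_{\nu-j},\qquad
 B_j=(\nu+1)_j+\Bigl(\frac{\nu(j-3)}2-1\Bigr)(2\nu+2)_{j-1}.
\]
Here $B_1=B_2=0$ and $B_3=\nu(\nu+1)^2$. For $j\ge4$, both summands of $B_j$ are positive. Since $\nu\ge3$, the term $j=\nu$ is a positive constant, and so $\beta>0$ for all $t\ge0$. Finally, $\gamma=\Gamma(t)/\Gamma(N)$ is positive for $t>0$ and has a simple pole with positive residue at $t=0$.
\end{proof}

\section{Sphericity and infinite-order vanishing}\label{sec:flat}

\begin{lemma}\label{lem:fefferman}
In an adapted chart, let $\tilde r=\rho+\rho u+\cdots$ be a smooth defining function, where $\rho u$ has weight $k+1$, $k<\nu$, and $\Delta u=\nu u$. Then every Fefferman function has the form $r=\rho+\rho u+\cdots$.
\end{lemma}

\begin{proof}
Write $r=\tilde re^h$. Since $J(r)(0)=J(\tilde r)(0)=1$, we have $h(0)=0$. Suppose that the first nonzero homogeneous Taylor term $h_j$ of $h$ has weight $j\le k$. The terms of weight $j$ in $J(r)=1+O(r^\nu)$ give $\Delta h_j=\nu h_j$. Write $h_j$ as a polynomial in $\rho$, $z'$, $\bar z'$ and $\im z_n$. By \eqref{eq:indicial}, the lowest power of $\rho$ that occurs must be $\rho^\nu$. This is impossible, since $j<\nu$.
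\end{proof}

\begin{proposition}\label{prop:flat}
Assume \eqref{eq:hyp}. Then every point of $M$ has an adapted chart in which $\Omega$ coincides with $\cS$ near $0$ and $\log(v/\rho)$ vanishes to infinite order on the boundary.
\end{proposition}

\begin{proof}
Suppose that $q\in M$ is not umbilical. Put $M$ in Chern--Moser normal form at $q$ to high finite order \cite{CM}.

If $n\ge3$, then $M$ has a defining function $\rho-F(z')+\cdots$ with $F$ as in Lemma~\ref{lem:A}. If $n=2$, a rotation and a dilation bring a defining function to the form $\rho+6\re(z_1^4\bar z_1^2)+\cdots$. After multiplication by $1+2\re(z_1^2)(8s+6\rho)$, it becomes $\rho+\rho u+\cdots$ with $u$ as in Lemma~\ref{lem:B}. By Lemma~\ref{lem:fefferman}, the chart is of type (A) or (B). Proposition~\ref{prop:second} then gives
\[
 \eps_\alpha(T_xe)\ge1+c_1x^{2k}
\]
for small $x$, with $c_1>0$ and $2k\le4$. The distance from $T_xe$ to the boundary is comparable to $x$, so this contradicts \eqref{eq:hyp}.

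Thus every point of $M$ is umbilical, and $M$ is locally CR diffeomorphic to $\partial\cS$ \cite{CM}. By Lewy's extension theorem, such a diffeomorphism extends to a one-sided holomorphic chart that is smooth up to $M$. In this chart we may take $r=\rho$. Proposition~\ref{prop:exp}(b) gives $\log(v/\rho)=\eta\rho^\nu$.

Suppose that $\eta\ne0$ at some boundary point. A Heisenberg translation moves this point to $0$, and the chart is then of type (C). By Proposition~\ref{prop:second} and Lemma~\ref{lem:C}, $\eps_\alpha(T_xe)\ge1+c_1x^{2\nu}$ for small $x$, with $c_1>0$. This again contradicts \eqref{eq:hyp}. Hence $\eta$ vanishes on the boundary, and Proposition~\ref{prop:exp}(b) completes the proof.
\end{proof}

\section{Unique continuation and proofs of the theorems}\label{sec:uc}

The next proposition can also be deduced from \cite[Th\'eor\`eme~2]{BH}. We give a short direct proof with the weight of \cite{EG}.

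\begin{proposition}\label{prop:uc}
Let $w$ be a real function on $\cS$ near $0$ that is smooth up to $\partial\cS$ and vanishes there to infinite order. If $J(\rho e^w)=1$, then $w=0$ on a nonempty open set.
\end{proposition}

\begin{proof}
Let $G_0$ be the Riemannian metric of $\cS$, scaled so that its Laplacian is $\Delta$. The Busemann function $-\log\rho$ has unit gradient. Its Hessian vanishes on the gradient and has eigenvalues $\frac12$ and $1$ on the orthogonal complement.

By \eqref{eq:MA}, $\tr(AH(w))=\nu w$ with $A=\int_0^1(I-\lambda H(w))^{-1}d\lambda$, and $A-I$ vanishes to infinite order. The principal symbol of this equation defines a Riemannian metric $G$ that agrees with $G_0$ to infinite order. With norms and derivatives now taken with respect to $G$,
\begin{equation}\label{eq:diffineq}
 |\Delta_Gw|\le C(|w|+|\nabla w|).
\end{equation}

Define $\sigma$ and $W$ by \eqref{eq:region}, with $r=\rho$ and $y=(z',\im z_n)$. Put $\tau=-\log\sigma$ and $\tau_0=-\log\sigma_0$. The derivatives of $\tau$ of each positive order are bounded on $W$. If $\sigma_0$ is small, then on $W$
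\begin{equation}\label{eq:convex}
 \tfrac12\le|d\tau|\le2,\qquad
 \nabla^2\tau\ge\tfrac25G-d\tau\otimes d\tau,\qquad
 \nabla^2\tau(\nabla\tau,\nabla\tau)\ge-\tfrac1{10}|d\tau|^2 .
\end{equation}

Let $h\in C_c^\infty(W)$ be real, let $t\ge2$, and put $f=e^{t\tau}h$. Then $e^{t\tau}\Delta_Gh=S_1f+S_2f$, where
\[
 S_1=\Delta_G+t^2|d\tau|^2,\qquad S_2=-t(2\nabla_{\nabla\tau}+\Delta_G\tau).
\]
Integration by parts gives
\[
 2\langle S_1f,S_2f\rangle=\int 4t\,\nabla^2\tau(\nabla f,\nabla f)+4t^3\,\nabla^2\tau(\nabla\tau,\nabla\tau)f^2-t(\Delta_G^2\tau)f^2 .
\]
Set $I_1=\|\nabla f\|^2$ and $I_2=t^2\||d\tau|f\|^2$. By \eqref{eq:convex},
\[
 2\langle S_1f,S_2f\rangle\ge\tfrac35t(I_1+I_2)-t(I_2-I_1)-4t\|\nabla_{\nabla\tau}f\|^2-Ct\|f\|^2 .
\]
We also have
\[
 t(I_2-I_1)=t\langle S_1f,f\rangle\le\|S_1f\|^2+t^2\|f\|^2,\qquad
 4t\|\nabla_{\nabla\tau}f\|^2\le\|S_2f\|^2+Ct\|f\|^2 .
\]
Since $I_2\ge t^2\|f\|^2/4$, it follows that $\|e^{t\tau}\Delta_Gh\|^2\ge\frac12t(I_1+I_2)$ for large $t$. Hence
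\begin{equation}\label{eq:carleman}
 t^3\|e^{t\tau}h\|^2+t\|e^{t\tau}\nabla h\|^2\le C\|e^{t\tau}\Delta_Gh\|^2 .
\end{equation}

Choose a cutoff $\chi$ equal to $0$ on $(-\infty,\tau_0+1]$ and to $1$ on $[\tau_0+2,\infty)$. We claim that \eqref{eq:carleman} holds for $h=\chi(\tau)w$. Multiplying $h$ by a cutoff in $\rho/\epsilon$ gives a function with compact support in $W$, and the derivatives of these cutoffs are bounded independently of $\epsilon$. Since $e^{t\tau}\le\rho^{-t}$ and $w$ vanishes to infinite order, we may let $\epsilon\to0$.

Now use \eqref{eq:diffineq} and absorb the lower-order terms for large $t$. What remains is supported in $\{\tau\le\tau_0+2\}$, so
\[
 t^3\|e^{t\tau}\chi(\tau)w\|^2\le Ce^{2t(\tau_0+2)} .
\]
Letting $t\to\infty$ shows that $w=0$ on the nonempty open set $\{\tau>\tau_0+2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By Propositions~\ref{prop:flat} and~\ref{prop:uc}, there is a chart in which $v=\rho$ on a nonempty open set. On this set $g$ has constant negative holomorphic sectional curvature. Since $g$ is real analytic and $\Omega$ is connected, the same holds everywhere. Since $g$ is complete, the universal cover of $\Omega$ is the ball.
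\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (iii)$\implies$(ii) follows from the invariance of $\eps_\alpha$. If (ii) holds, then $\partial\bar\partial\log K_\alpha=Ng$, which gives (i).

Assume (i). By Yau's Schwarz lemma \cite{Y78}, a complete K\"ahler--Einstein metric on a bounded domain has negative Einstein constant and is a constant multiple of $g$ \cite{CY,MY}. Hence
\[
 h=\log\eps_\alpha+\lambda\log v
\]
is pluriharmonic for some real $\lambda$. Near a point of $M$, an open subset of $\Omega$ is swept out by small analytic discs with boundary in $M$. By Corollary~\ref{cor:limit}, if $\lambda\ne0$, then $h$ tends to $+\infty$ or to $-\infty$ along the whole boundary of such a disc. This contradicts the maximum principle. So $\lambda=0$, and $h$ vanishes on these discs. Thus $h\equiv0$, which gives (ii).

Assume (ii). Corollary~\ref{cor:limit} shows that $\eps_\alpha\equiv1$. By Theorem~\ref{thm:ineq}, there is a locally isometric holomorphic covering $\pi\colon\mathbb B^n\to\Omega$. Comparing volume forms gives $v\circ\pi=|\det\pi'|^{2/\nu}(1-|z|^2)$. Let $j=(\det\pi')^{N/\nu}$. Polarizing the identity $\eps_\alpha=1$ yields
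\[
 K_\alpha(\pi(z),\pi(\zeta))\,j(z)\overline{j(\zeta)}=c_\alpha(1-z\cdot\bar\zeta)^{-N}.
\]
If $\pi(z)=\pi(\zeta)$, it follows that $|1-z\cdot\bar\zeta|^2=(1-|z|^2)(1-|\zeta|^2)$, and hence $z=\zeta$. Therefore $\pi$ is biholomorphic, which gives (iii).
\end{proof}

\end{document}
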